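\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathrm{S}^{n-1}}
\newcommand{\hm}{\mathcal{H}^{n-1}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Lip}{\mathrm{Lip}(\Sp)}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Dually translation invariant valuations\\ on Lipschitz functions on the sphere:\\ decomposition and classification beyond continuity}
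\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the dually translation invariant valuations of Baire class one, and thus all continuous and all semicontinuous ones, on the Lipschitz functions on the unit sphere of $\R^n$, $n\ge2$. Each is the sum of a constant, a continuous linear functional, and a quadratic form given by a divergence-free matrix-valued measure. The singular part of this measure decides continuity and semicontinuity. In particular, the homogeneous decomposition of Colesanti, Knoerr and Pagnini holds in Baire class one. We show that it fails in class two, although no continuous translation invariant valuation of degree at least $3$ on convex bodies, other than zero, has a Borel measurable invariant extension. If invariance is relaxed to polynomiality of degree $d$, the optimal bound on the degree of homogeneity is $d+2$.
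\end{abstract}

\section{Introduction}

Write $\K(\R^n)$ for the set of convex bodies in $\R^n$, with the Hausdorff metric. A function $\phi$ on $\K(\R^n)$ is a \emph{valuation} if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. McMullen \cite{McM77} proved that the space of continuous translation invariant valuations is graded by the degree of homogeneity:
\[
\Val(\R^n)=\bigoplus_{k=0}^n\Val_k(\R^n).
\]
For valuations that depend on translations as polynomials of degree $d$, the degrees range up to $n+d$ \cite{PK}. Continuity cannot be relaxed to semicontinuity here: the affine surface area is an upper semicontinuous, translation invariant valuation of the non-integer degree $n(n-1)/(n+1)$, see \cite{LR}.

Support functions embed $\K(\R^n)$ into the space $\Lip$ of Lipschitz functions on the unit sphere, $n\ge2$. A functional $\mu:\Lip\to\R$ is a \emph{valuation} if
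\[
\mu(f\vee h)+\mu(f\wedge h)=\mu(f)+\mu(h)\quad\text{for all }f,h\in\Lip,
\]
with $\vee$ and $\wedge$ the pointwise maximum and minimum. (Complex-valued valuations are handled through their real and imaginary parts.) It is \emph{$k$-homogeneous} if $\mu(tf)=t^k\mu(f)$ for $t\ge0$. Translating a body by $y\in\R^n$ adds $\ell_y=\la y,\cdot\ra$ to its support function. We call $\mu$ \emph{dually polynomial of degree at most $d$} if $y\mapsto\mu(f+\ell_y)$ is a polynomial of degree at most $d$ for every $f$, and \emph{dually translation invariant} if this holds with $d=0$. As in \cite{CKP,CPTV1,CPTV2}, \emph{continuous} means continuous, on each set that is bounded in the Lipschitz norm, for the metric
\[
d_\tau(f,h)=\|f-h\|_\infty+\int_{\Sp}|\nabla f-\nabla h|\,d\hm .
\]

Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV1} found that the continuous, dually translation invariant and rotation invariant valuations are spanned by extensions of the first three intrinsic volumes. The bound on the degree was then freed from rotation invariance, by means of Alesker's Irreducibility Theorem.

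\begin{theorem}[Colesanti--Knoerr--Pagnini \cite{CKP}, Theorem 1]\label{thm:CKP}
Every continuous, dually translation invariant valuation on $\Lip$ is a sum of homogeneous ones of degree $0$, $1$ and $2$.
\end{theorem}

The same article gives integral formulas for the dense subspace of $\GL(n,\R)$-smooth valuations. It does not describe the remaining ones. We will describe all of them, and we will determine how much regularity the decomposition needs.

We say that $\mu$ is of \emph{Baire class one} if, on each bounded set, it is the pointwise limit of a sequence of $d_\tau$-continuous functions. These functions need not be valuations. Baire class two is obtained by taking pointwise limits once more. Semicontinuity also refers to $d_\tau$ on bounded sets, so semicontinuous functionals are of Baire class one.

\begin{maintheorem}\label{main:dec}
Let $n\ge2$, $d\ge0$, and let $\mu$ be a valuation on $\Lip$ that is of Baire class one and dually polynomial of degree at most $d$. Then
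\[
\mu=\mu_0+\dots+\mu_{d+2}
\]
for unique $k$-homogeneous valuations $\mu_k$ with the same two properties. Each $\mu_k$ is the restriction to the diagonal of a bounded symmetric $k$-linear form, and it is continuous if $\mu$ is. For all $n$ and $d$ there is a continuous $\mu$ of this kind with $\mu_{d+2}\neq0$.
\end{maintheorem}

For $d=0$ we obtain a complete classification. A \emph{tensor measure} is a finite Borel measure $A$ on $\Sp$ with values in the symmetric $n\times n$ matrices, whose density $a$ with respect to the total variation $|A|$ satisfies $a(x)x=0$. It is \emph{divergence-free} if $\int\la\nabla Y,dA\ra=0$ for all smooth tangent vector fields $Y$. In this case every $f\in\Lip$ has a weak gradient $\nabla_Af$ along the range of $a$, defined $|A|$-almost everywhere (Lemma \ref{lem:gradA}), and we set
\[
Q_A(f)=\int_{\Sp}\big(f^2\tr a-\la a\nabla_Af,\nabla_Af\ra\big)\,d|A|.
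\]
If $f$ is smooth or $A$ is absolutely continuous, one may write $\nabla f$ for $\nabla_Af$ in this formula. Let $\bn f(x)=\nabla f(x)+f(x)x$.

\begin{maintheorem}\label{main:class}
A functional $\mu:\Lip\to\R$ is a dually translation invariant valuation of Baire class one if and only if
\begin{equation}\label{eq:class}
\mu(f)=c+\int_{\Sp}\la w,\bn f\ra\,d\hm+Q_A(f)\quad\text{for all }f\in\Lip,
\end{equation}
where $c\in\R$, $w\in L^1(\Sp,\R^n)$ has integral zero, and $A$ is a divergence-free tensor measure. The measure $A$ is determined by $\mu$. Moreover:
\begin{enumerate}
\item $\mu$ is upper (lower) semicontinuous if and only if the singular part of $A$ with respect to $\hm$ is positive (negative) semidefinite;
\item $\mu$ is continuous if and only if $A$ is absolutely continuous.
\end{enumerate}
\end{maintheorem}

Thus continuity is not automatic. If $\Sigma\subset\Sp$ is a closed minimal submanifold of dimension $m$, $1\le m\le n-2$, then the projections onto its tangent spaces, weighted by $\mathcal H^m$, form a divergence-free tensor measure. Hence
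\[
f\mapsto\int_\Sigma\big(mf^2-|\nabla^\Sigma f|^2\big)\,d\mathcal H^m
\]
is a dually translation invariant valuation that is upper semicontinuous and not continuous. Theorem \ref{main:class} also settles a question from \cite[Remark 4.3]{CKP}, see Corollary \ref{cor:GL}.

The regularity assumption in both theorems is optimal on the Baire scale. It cannot be replaced by continuity in the Lipschitz norm either.

\begin{maintheorem}\label{main:counter}
For every $n\ge2$ and every real $k>0$ there is a non-zero, $k$-homogeneous, dually translation invariant valuation on $\Lip$ that is of Baire class two and continuous in the Lipschitz norm.
\end{maintheorem}

Theorem \ref{thm:CKP} can also be read as an obstruction to extending valuations from convex bodies. In that form it holds for all Borel classes.

\begin{maintheorem}\label{main:borel}
Let $\mu$ be a dually translation invariant valuation on $\Lip$ that is Borel measurable for the Lipschitz norm. If $\phi(K)=\mu(h_K)$ is continuous on $\K(\R^n)$, then $\phi\in\bigoplus_{k=0}^2\Val_k(\R^n)$.
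\end{maintheorem}

The proofs use neither Theorem \ref{thm:CKP} nor representation theory. Theorem \ref{main:dec} takes three steps. McMullen's theorem for polytopes and a category argument show that $u\mapsto\mu(f+u)$ is a polynomial in smooth $u$, for every fixed $f$. Localizing at a small scale bounds its degree by $d+2$. The main difficulty is then to pass from smooth to Lipschitz directions, since $\mu$ does not respect approximation. This is done in Proposition \ref{prop:rigid}: a valuation of Baire class one that is invariant under the addition of smooth functions is constant.

\section{Notations and background}

\subsection{Notations}

The Euclidean and the Hilbert--Schmidt scalar products are both written $\la\cdot,\cdot\ra$. We abbreviate $C^\infty(\Sp)$ to $C^\infty$, and $\X$ is the set of smooth functions $\Sp\to[0,1]$. The supremum norm over a compact set $\Gamma\subset\Sp$ is $\|\cdot\|_\Gamma$. The covariant derivative $\nabla Y$, the spherical Hessian $\nabla^2u$ and the identity $\Id$ of $x^\perp$ are regarded as $n\times n$ matrices that annihilate $x$. Recall that $\nabla^2\ell_y+\ell_y\Id=0$.

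For a function $F$ on a vector space let $\Delta_uF=F(\cdot+u)-F$. These operators commute, and
\begin{equation}\label{eq:Delta}
\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v,\qquad \Delta_{u-v}F=(\Delta_uF-\Delta_vF)(\cdot-v).
\end{equation}

\subsection{Some results from analysis}

By Baire's theorem \cite[Section 24]{Kechris}, a pointwise limit of a sequence of continuous real functions on a complete metric space has a dense set of points of continuity. We also need the following criterion.

\begin{theorem}[De Giorgi--Letta, see {\cite[Theorem 1.53]{AFP}}]\label{thm:DGL}
Let $\beta$ be a monotone $[0,\infty]$-valued function on the open subsets of $\Sp$ with $\beta(\emptyset)=0$. Suppose that $\beta(U_1\cup U_2)\le\beta(U_1)+\beta(U_2)$, with equality for disjoint sets, and that $\beta(U)=\sup\{\beta(V):\overline V\subset U\}$. Then $\beta$ extends to a Borel measure.
\end{theorem}

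The next lemma is a variant of classical facts on Fr\'echet's functional equation.

\begin{lemma}\label{lem:poly}
Let $D$ be a dense subspace of a Banach space $E$, and let $F:E\to\R$ have a dense set of points of continuity. Suppose that $\Delta_{p_1}\cdots\Delta_{p_N}F=0$ for all $p_1,\dots,p_N\in D$. Then $F(u)=\sum_{k<N}B_k(u,\dots,u)$ with bounded symmetric $k$-linear forms $B_k$ on $E$.
\end{lemma}

\begin{proof}
The set $O_\eps$ of points where the oscillation of $F$ is less than $\eps$ is open and dense. Given $u\in E$, we can therefore find $p\in D$ with $u+ip\in O_\eps$ for $i=1,\dots,N$. From $\Delta_p^NF=0$ we get
\[
F=\sum_{i=1}^N(-1)^{i+1}\binom Ni F(\cdot+ip),
\]
so the oscillation at $u$ is at most $2^N\eps$. Hence $F$ is continuous, and its differences of order $N$ vanish in all directions of $E$. It follows that $\Delta_{u_1}\cdots\Delta_{u_{N-1}}F$ is a constant, which we call $(N-1)!\,B_{N-1}(u_1,\dots,u_{N-1})$. It is symmetric, continuous and, by \eqref{eq:Delta}, additive in each $u_i$. So $B_{N-1}$ is a bounded multilinear form. Subtract $B_{N-1}(u,\dots,u)$ from $F$ and use induction on $N$.
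\end{proof}

\subsection{Translation invariant valuations on convex bodies}

Let $h_K$ be the support function of $K$, restricted to $\Sp$. If $K\cup L$ is convex, then $h_{K\cup L}=h_K\vee h_L$ and $h_{K\cap L}=h_K\wedge h_L$. The differences of support functions form a vector space $\mathcal D\supset C^\infty$. Let $\PL\subset\mathcal D$ be the space of differences of support functions of polytopes.

\begin{theorem}[McMullen \cite{McM77}, see also {\cite[Section 6.3]{Schneider}}]\label{thm:McM}
\leavevmode
\begin{enumerate}
\item If $\phi$ is any translation invariant real valuation on the polytopes in $\R^n$ and $P_1,\dots,P_r$ are polytopes, then $\phi(t_1P_1+\dots+t_rP_r)$ is a polynomial of degree at most $n$ in the non-negative integers $t_1,\dots,t_r$.
\item If $\phi\in\Val_k(\R^n)$, then $\phi(K)=B(h_K,\dots,h_K)$ for a symmetric $k$-linear form $B$ on $\mathcal D$ such that $B(h_{K_1},\dots,h_{K_k})$ is continuous in $(K_1,\dots,K_k)$.
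\end{enumerate}
\end{theorem}

\section{Lipschitz functions on $\Sp$}

\subsection{Topology and approximation}

The field $\bn f$ is the Euclidean gradient of the $1$-homogeneous extension of $f$, and
\begin{equation}\label{eq:product}
\bn(\chi f)=\chi\bn f+f\nabla\chi .
\end{equation}
We use the Lipschitz norm $\|f\|=\|\bn f\|_{L^\infty}$. It is complete, dominates $\|f\|_\infty$, and is equivalent to the norm used in \cite{CKP}. Boundedness of sets and of multilinear forms refers to this norm. The balls $\lip_M=\{f:\|f\|\le M\}$ are complete for $d_\tau$. We write $f_j\xrightarrow{\tau}f$ if $(f_j)_j$ is bounded and $d_\tau(f_j,f)\to0$. By \cite[Lemma 3.6]{CKP}, our notion of continuity is the one used there.

For $t>0$ fix a smooth probability density $\rho_t$ on $\SO(n)$, supported within distance $t$ of the identity in the operator norm, and put $J_tf(x)=\int\rho_t(g)f(g^{-1}x)\,dg$. Then $J_tf$ is smooth and
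\begin{equation}\label{eq:J}
\bn J_tf(x)=\int_{\SO(n)}\rho_t(g)\,g\bn f(g^{-1}x)\,dg .
\end{equation}
We have $\|J_tf\|\le\|f\|$, $\|J_tf-f\|_\infty\le t\|f\|$, and $J_tf\xrightarrow{\tau}f$ as $t\to0$.

\begin{lemma}\label{lem:mazur}
Let $(u_j)_j$ be a bounded sequence in $C^\infty$ and $\sigma$ a finite Borel measure on $\Sp$. There are $v_j\in\mathrm{conv}\{u_i:i\ge j\}$ such that $\bn v_j$ converges $\sigma$-a.e. The convergence is uniform on compact sets whose complements have arbitrarily small measure.
\end{lemma}

\begin{proof}
A subsequence of $(\bn u_j)_j$ converges weakly in $L^2(\sigma,\R^n)$. By Mazur's lemma, suitable convex combinations of its tails converge strongly, and a subsequence of these converges $\sigma$-a.e. Now apply Egorov's theorem and inner regularity.
\end{proof}

We also need a quantitative form of the piecewise linear approximation in \cite[Section 3]{CPTV1}. For $N\in\N$, the hyperplanes $x_i=r/N$ and $x_i-x_j=r/N$, $r\in\mathbb Z$, triangulate the boundary of $[-1,1]^n$. For $u\in C^\infty$, let $\Pi_Nu$ be linear on the cone over each simplex and agree at the vertices with the $1$-homogeneous extension of $u$. Then $\Pi_N\ell_y=\ell_y$, and $\supp\Pi_Nu$ lies within distance $O(1/N)$ of $\supp u$.

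\begin{lemma}\label{lem:PL}
There is a bounded sequence of polytopes $Z_N$ with the following property. For every $u\in C^\infty$ there is $C>0$ such that, for all $N$, $\|\Pi_Nu-u\|\le C/N$ and $\Pi_Nu+Ch_{Z_N}$ is the support function of a polytope. In particular, the norm closure of $\PL$ contains $C^\infty$.
\end{lemma}

\begin{proof}
The simplices have diameter $O(1/N)$ and finitely many shapes. Hence the interpolation error and its derivatives along each simplex are $O(1/N)$. By homogeneity the radial derivative is $O(1/N)$ too, which gives the estimate. In particular, the gradient of $\Pi_Nu$ jumps by $O(1/N)$ across each wall between two cones.

These walls lie in $O(N)$ hyperplanes, of the form $x_i=\frac rNx_l$ or $x_i-x_j=\frac rNx_l$ with $|r|\le2N$. Define $Z_N$ by $h_{Z_N}=\frac1N\sum_e|\ell_e|$, with one unit normal $e$ for each of them. The normal derivative of $h_{Z_N}$ jumps by $2/N$ across each of these hyperplanes. So for large $C$, independent of $N$, the piecewise linear function $\Pi_Nu+Ch_{Z_N}$ is convex across every wall, and hence convex.
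\end{proof}

\subsection{Functionals of Baire class one}

Functionals of Baire class one form a vector space that is stable under translations and dilations of the argument. The norm topology is finer than that of $d_\tau$. So Baire's theorem, applied to closed balls, shows that their restrictions to norm closed subspaces have dense sets of points of norm continuity.

Points of $d_\tau$-continuity in $\lip_M$ are harder to use, since their perturbations may leave $\lip_M$. The following lemma keeps the gradient far below the bound $M$ on a given compact set, which leaves room for perturbations near that set.

\begin{lemma}\label{lem:baire}
Let $\mu$ be of Baire class one, $\Gamma\subset\Sp$ compact, $\xi\in C(\Gamma,\R^n)$ and $L,\eps>0$. There exist $p\in C^\infty$, a sign $s\in\{1,-1\}$, an open set $U\supset\Gamma$ and $\delta>0$ such that
\[
|\mu(p+sh)-\mu(p)|\le\eps
\]
for all $h$ in the $d_\tau$-closure of
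\[
W=\{h\in C_c^\infty(U):\ \|h\|\le L,\ d_\tau(h,0)\le\delta,\ \|\bn h-\xi\|_\Gamma\le\delta\}.
\]
If $\xi=0$, we can take $s=1$.
\end{lemma}

\begin{proof}
Put $R=\|\xi\|_\Gamma+1$ and $M=R+L$. Let $P$ be the set of all smooth $p\in\lip_M$ with
\begin{equation}\label{eq:alt}
\|\bn p\|_\Gamma<1\qquad\text{or}\qquad\|\bn p-\xi\|_\Gamma<1 .
\end{equation}
Its closure $\overline P$ in $(\lip_M,d_\tau)$ is non-empty and complete, so $\mu|_{\overline P}$ has a point of continuity. Choosing $p\in P$ near that point, we find $\delta>0$ such that $|\mu(f)-\mu(p)|\le\eps$ for all $f\in\overline P$ with $d_\tau(f,p)\le\delta$.

Let $s=1$ if $p$ satisfies the first inequality in \eqref{eq:alt}, and $s=-1$ otherwise. Decrease $\delta$ so that the corresponding inequality holds with $1-\delta$ in place of $1$. The open set $U=\{|\bn p|<R\}$ contains $\Gamma$. For $h\in W$ we have $|\bn(p+sh)|\le R+L$ on $U$ and $\bn(p+sh)=\bn p$ off $U$, so $p+sh\in\lip_M$. Moreover, $p+sh$ satisfies the second inequality in \eqref{eq:alt} if $s=1$, and the first if $s=-1$. Thus $p+sh\in P$. For $h$ in the closure of $W$ we conclude that $p+sh\in\overline P$ and $d_\tau(p+sh,p)\le\delta$.
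\end{proof}

\section{Valuations on Lipschitz functions on $\Sp$}

\subsection{Differences of valuations}

If $\mu$ is a valuation, so are $\mu(\cdot+u)$ and $\Delta_u\mu$ for all $u\in\Lip$. The next two lemmas need no regularity.

\begin{lemma}\label{lem:local}
A functional $\mu$ is a valuation if and only if $\Delta_u\Delta_v\mu=0$ for all $u,v\in\Lip$ with $uv=0$.
\end{lemma}

\begin{proof}
If $uv=0$, the pairs $(f+u,f+v)$ and $(f+u+v,f)$ have the same maximum and the same minimum. So a valuation satisfies $\mu(f+u)+\mu(f+v)=\mu(f+u+v)+\mu(f)$. Conversely, take $u=(f-h)\vee0$ and $v=(h-f)\vee0$, and evaluate $\Delta_u\Delta_v\mu$ at $f\wedge h$.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $\mu$ be a valuation that is dually polynomial of degree at most $d$, and let $N=(n+1)(d+1)$. Then $\Delta_{p_1}\cdots\Delta_{p_N}\mu=0$ on $\Lip$ for all $p_1,\dots,p_N\in\PL$.
\end{lemma}

\begin{proof}
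Let $d=0$. For each $f$, the map $P\mapsto\mu(f+h_P)$ is a translation invariant valuation on polytopes. Theorem \ref{thm:McM} gives the claim when the $p_i$ are support functions of polytopes, and \eqref{eq:Delta} extends it to their differences.

For $d\ge1$, the valuations $\Delta_{\ell_y}\mu$ are dually polynomial of degree at most $d-1$. By induction, $\Delta_{p_1}\cdots\Delta_{p_{(n+1)d}}\mu$ is dually translation invariant, and we apply the case $d=0$ to it.
\end{proof}

\subsection{Invariance under smooth functions}

Control measures for continuous valuations on $\Lip$ were introduced in \cite{CPTV2}. In the next proof we attach a control measure to the smooth multiples of one function, and its construction uses only the valuation property.

\begin{proposition}\label{prop:rigid}
Let $\nu$ be a valuation of Baire class one with $\Delta_u\nu=0$ for all $u\in C^\infty$. Then $\nu$ is constant.
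\end{proposition}

\begin{proof}
Assume $\nu(0)=0$ and fix $f\in\Lip$. For open $U\subset\Sp$ define
\[
\beta(U)=\sup\{\nu(\varphi f)-\nu(\psi f):\ \varphi,\psi\in\X,\ \supp(\varphi-\psi)\subset U\}\in[0,\infty].
\]
Since $|\nu(f)|\le\beta(\Sp)$, it suffices to prove that $\beta=0$.

\medskip\noindent\textbf{Step 1.} We show that $\beta$ extends to a Borel measure. It is monotone and vanishes on $\emptyset$, and it is inner regular because supports are compact.

Suppose that $\theta\in\X$ equals $1$ on $\supp(\varphi-\psi)$. Lemma \ref{lem:local}, applied at $\theta\psi f$ with $u=(\varphi-\psi)f$ and $v=(1-\theta)\psi f$, gives $\nu(\varphi f)-\nu(\psi f)=\nu(\theta\varphi f)-\nu(\theta\psi f)$. Therefore
\begin{equation}\label{eq:beta}
\beta(U)=\sup\{\nu(\varphi f)-\nu(\psi f):\ \varphi,\psi\in\X\cap C_c^\infty(U)\}.
\end{equation}
By Lemma \ref{lem:local}, $\nu$ is additive on functions with disjoint supports. So \eqref{eq:beta} shows that $\beta$ is superadditive on disjoint open sets.

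Next let $\supp(\varphi-\psi)\subset U_1\cup U_2$. Choose $\theta\in\X\cap C_c^\infty(U_1)$ equal to $1$ near $\supp(\varphi-\psi)\setminus U_2$, and put $\eta=\theta\varphi+(1-\theta)\psi\in\X$. Then $\eta-\psi$ is supported in $U_1$ and $\varphi-\eta$ in $U_2$. Hence $\beta$ is subadditive, and Theorem \ref{thm:DGL} applies.

\medskip\noindent\textbf{Step 2.} Call a compact set $\Gamma$ \emph{good} if there are smooth $f_j\xrightarrow{\tau}f$ such that $\bn f_j$ converges uniformly on $\Gamma$. We claim that for every $\eps>0$, a good set has an open neighborhood $U$ with $\beta(U)\le2\eps$.

Apply Lemma \ref{lem:baire} to $\nu$ with $\xi=0$ and $L=1+2\sup_j\|f_j\|$, and obtain $p$, $U$ and $W$. Fix $\chi\in\X\cap C_c^\infty(U)$. By \eqref{eq:product}, $\chi(f_i-f_j)\in W$ for all sufficiently large $i$ and $j$. Letting $i\to\infty$, we see that $\chi(f-f_j)$ lies in the closure of $W$ for large $j$. Since $p$ and $\chi f_j$ are smooth,
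\[
|\nu(\chi f)|=|\nu(p+\chi(f-f_j))-\nu(p)|\le\eps .
\]
The claim follows from \eqref{eq:beta}.

\medskip\noindent\textbf{Step 3.} Single points are good, by the Bolzano--Weierstrass theorem. So Step 2 and compactness show that $\beta$ is finite. Apply Lemma \ref{lem:mazur} to $u_j=J_{1/j}f$ and $\sigma=\beta$. The convex combinations still satisfy $v_j\xrightarrow{\tau}f$, so there are good sets $\Gamma$ with $\beta(\Sp\setminus\Gamma)$ arbitrarily small. By Step 2, $\beta(\Gamma)=0$. Hence $\beta=0$.
\end{proof}

\section{Proof of Theorem \ref{main:dec}}

\subsection{Local multilinear forms}

We call a multilinear form \emph{local} if it vanishes whenever two of its arguments have disjoint supports. The following lemma is the source of the bound $d+2$.

\begin{lemma}\label{lem:scale}
Let $k\ge d+3$, and let $B$ be a local symmetric $k$-linear form on $C^\infty$ that vanishes whenever $d+1$ of its arguments are linear functions. If $U\subset\Sp$ is open and $B$ is bounded on $C_c^\infty(U)$, then $B(u_1,\dots,u_k)=0$ whenever $\supp u_k\subset U$.
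\end{lemma}

\begin{proof}
By locality we may cut off $u_1,\dots,u_{k-1}$ so that they are supported in $U$ too. Let $\delta>0$ be small. The constants $C$ below do not depend on $\delta$.

Take a maximal $\delta$-separated set $\{x_i\}$ in $\supp u_k$, and let $V_i(r)$ be the open ball in $\Sp$ with center $x_i$ and radius $r\delta$. Choose $\varphi_i\in\X$ supported in $V_i(2)$ with $\sum_i\varphi_i=1$ on $\supp u_k$. Choose $\chi_i\in\X$ supported in $V_i(4)\subset U$ with $\chi_i=1$ on $V_i(3)$. We can arrange that $\|\varphi_i\|,\|\chi_i\|\le C/\delta$. The indices split into at most $C$ classes, in each of which the balls $V_i(4)$ are disjoint. It suffices to show, for each class $I$, that
\[
|B(u_1,\dots,u_{k-1},z)|\le C\delta,\qquad\text{where } z=\sum_{i\in I}\varphi_iu_k .
\]

Let $\ell_{ij}=\la\bn u_j(x_i),\cdot\ra$. On $V_i(4)$ we have $|u_j-\ell_{ij}|\le C\delta^2$ and $|\bn(u_j-\ell_{ij})|\le C\delta$. For $j<k$ put
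\[
v_j=\sum_{i\in I}\chi_i(u_j-\ell_{ij}),\qquad w_j=u_j-v_j .
\]
Then $\|v_j\|\le C\delta$, $\|w_j\|\le C$ and $\|z\|\le C/\delta$, and $w_j=\ell_{ij}$ on $V_i(3)$ for $i\in I$.

Substitute $u_j=v_j+w_j$ and expand. A term that contains at least $d+1$ of the $w_j$ vanishes: after splitting $z$ into the pieces $\varphi_iu_k$, locality lets us replace each such $w_j$ by $\ell_{ij}$. Every other term contains at least $k-1-d\ge2$ of the $v_j$, so its absolute value is at most $C\delta^2\delta^{-1}$.
\end{proof}

\subsection{The decomposition and its optimality}

\begin{proof}[Proof of Theorem \ref{main:dec}]
\textbf{Step 1.} We first prove
\begin{equation}\label{eq:vanish}
\Delta_{u_1}\cdots\Delta_{u_{d+3}}\mu=0\quad\text{on }\Lip
\end{equation}
for smooth $u_1,\dots,u_{d+3}$. Fix $f\in\Lip$ and let $E$ be the norm closure of $\PL$. By Lemmas \ref{lem:nil} and \ref{lem:poly}, $\mu(f+u)=\sum_kB_k(u,\dots,u)$ for $u\in E$, with finitely many bounded symmetric forms $B_k$. By Lemma \ref{lem:PL} this applies to all $u\in C^\infty$. Unless all $B_k$ vanish on $C^\infty$, let $k$ be the largest index for which $B_k$ does not. For smooth arguments,
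\[
k!\,B_k(u_1,\dots,u_k)=\Delta_{u_1}\cdots\Delta_{u_k}\mu(f).
\]
This form is local by Lemma \ref{lem:local}, and it vanishes when $d+1$ arguments are linear. Lemma \ref{lem:scale} with $U=\Sp$ gives $k\le d+2$, which proves \eqref{eq:vanish} at $f$.

\medskip\noindent\textbf{Step 2.} Suppose that \eqref{eq:vanish} is known for Lipschitz $u_1,\dots,u_{j-1}$ and smooth $u_j,\dots,u_{d+3}$. Then $\big(\prod_{i\ne j}\Delta_{u_i}\big)\mu$ satisfies the hypotheses of Proposition \ref{prop:rigid}. It is therefore constant, and \eqref{eq:vanish} holds for Lipschitz $u_j$ as well. By induction, \eqref{eq:vanish} holds for all $u_1,\dots,u_{d+3}\in\Lip$.

Lemma \ref{lem:poly} with $D=E=\Lip$ now gives $\mu=\mu_0+\dots+\mu_{d+2}$, where $\mu_k$ comes from a bounded symmetric $k$-linear form. The equations $\mu(jf)=\sum_kj^k\mu_k(f)$, $j=0,\dots,d+2$, express each $\mu_k$ as a linear combination of the functionals $\mu(j\,\cdot)$. This proves uniqueness and the remaining properties of the $\mu_k$.

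\medskip\noindent\textbf{Step 3.} We construct a continuous example of degree $d+2$. If a planar convex body $K$ has a smooth support function $h(\theta)$ with $h+h''>0$, the divergence theorem gives
\[
\int_Ky_1^d\,dy=\frac1{d+2}\int_0^{2\pi}(h\cos\theta-h'\sin\theta)^d\,h\,(h+h'')\,d\theta .
\]
Since $(h')^bh''$ is the derivative of $(h')^{b+1}/(b+1)$, integration by parts turns the right-hand side into
\[
\nu(h)=\int_0^{2\pi}\Lambda(\theta,h,h')\,d\theta,
\]
where $\Lambda$ is a homogeneous polynomial of degree $d+2$ in $(h,h')$ with smooth coefficients. This formula defines a non-zero continuous valuation on $\lip(\mathrm S^1)$.

The coefficients of order greater than $d$ of the polynomial $y\mapsto\nu(f+\ell_y)$ are continuous polynomial functionals of $f$. They vanish if $f$ is smooth and $f+f''>0$. For any smooth $f$ they thus vanish at $f+t$ for all large constants $t$, hence at $f$. By continuity they vanish identically, so $\nu$ is dually polynomial of degree at most $d$.

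For general $n$, regard $\mathrm S^1$ as a great circle and put
\[
\mu(f)=\int_{\SO(n)}\rho_t(g)\,\nu\big((f\circ g)|_{\mathrm S^1}\big)\,dg .
\]
This is a $(d+2)$-homogeneous valuation, dually polynomial of degree at most $d$. For small $t$ it is non-zero at a given smooth $f$ with $\nu(f|_{\mathrm S^1})\ne0$. On bounded sets $\nu$ is Lipschitz for $d_\tau$, and by Fubini's theorem the mean of $d_\tau((f\circ g)|_{\mathrm S^1},(h\circ g)|_{\mathrm S^1})$ over $\SO(n)$ is at most $C\,d_\tau(f,h)$. So $\mu$ is continuous.
\end{proof}

\section{Characterization of dually translation invariant valuations}

\subsection{Preliminary considerations}

Let $A$ be a divergence-free tensor measure. Write $\sigma=|A|$ and $A=a\sigma$, and let $\sigma=\sigma^a+\sigma^s$ be the Lebesgue decomposition with respect to $\hm$. Let $\pi(x)$ be the orthogonal projection onto the range of $a(x)$. Derivatives of Lipschitz functions along such measures are well understood, see \cite{ABM,BCJ}. We include a proof of the facts we use.

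\begin{lemma}\label{lem:gradA}
For $f\in\Lip$ there is a unique $\nabla_Af\in L^2(\sigma,\R^n)$ with $\pi\nabla_Af=\nabla_Af$ and
\begin{equation}\label{eq:gradA}
\int\la a\nabla_Af,Y\ra\,d\sigma=-\int f\la a,\nabla Y\ra\,d\sigma
\end{equation}
for all smooth tangent fields $Y$. It is linear in $f$ and has the following properties.
\begin{enumerate}
\item $|\nabla_Af|\le\|f\|$. The identity $\nabla_Af=\pi\nabla f$ holds $\sigma^a$-a.e., and $\sigma$-a.e.\ if $f$ is smooth.
\item If a bounded sequence $(f_j)_j$ converges uniformly to $f$, then $\nabla_Af_j\to\nabla_Af$ weakly in $L^2(\sigma,\R^n)$.
\item $\nabla_Af=0$ $\sigma$-a.e.\ on $\{f=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:gradA} determines the tangent field $a\nabla_Af$, and $a$ is injective on its range. This gives uniqueness and linearity. For smooth $f$, testing $A$ with the field $fY$ shows that $\pi\nabla f$ solves \eqref{eq:gradA}. For general $f$, every weak limit point of $\pi\nabla J_tf$ as $t\to0$ solves it and is bounded by $\|f\|$. Since $\nabla J_tf\to\nabla f$ boundedly and in $\hm$-measure, (1) follows. Property (2) follows from weak compactness and uniqueness.

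For (3), let $f_t=f-((-t)\vee(f\wedge t))$. This function vanishes on the open set $\{|f|<t\}$, so $\nabla_Af_t=0$ a.e.\ there by \eqref{eq:gradA}. As $\|f_t\|\le\|f\|$ and $f_t\to f$ uniformly for $t\to0$, we conclude by (2).
\end{proof}

Let $B_A$ be the symmetric bilinear form with $B_A(f,f)=Q_A(f)$. Taking $Y=\nabla u$ in \eqref{eq:gradA} gives
\begin{equation}\label{eq:BA}
B_A(u,f)=\int f\,\la\nabla^2u+u\,\Id,dA\ra\qquad\text{for }u\in C^\infty,\ f\in\Lip .
\end{equation}
The fields $v(\nabla^2u+u\,\Id)$ with $u,v\in C^\infty$ span all smooth symmetric tangential tensor fields. Indeed, near any point finitely many of the fields $\nabla^2u+u\,\Id$ form a frame. Hence $Q_A$ determines $A$.

\begin{proposition}\label{prop:QA}
$Q_A$ is a dually translation invariant valuation of Baire class one. It is upper semicontinuous if and only if $a$ is positive semidefinite $\sigma^s$-a.e.
\end{proposition}

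\begin{proof}
If $uv=0$, then $\Delta_u\Delta_vQ_A=2B_A(u,v)=0$ by Lemma \ref{lem:gradA}(3). So $Q_A$ is a valuation. By \eqref{eq:BA}, $B_A(\ell_y,\cdot)=0$, which gives the invariance. Write $a=a_+-a_-$ with bounded positive semidefinite $a_\pm$, and let $(e_i)_i$ be an orthonormal basis of $L^2(\sigma,\R^n)$. Then
\[
\int\la a_\pm\nabla_Af,\nabla_Af\ra\,d\sigma=\sum_i\Big(\int\la a_\pm^{1/2}e_i,\nabla_Af\ra\,d\sigma\Big)^2 .
\]
Each summand is continuous by Lemma \ref{lem:gradA}(2), so $Q_A$ is of Baire class one.

Put $q(f)=\int\la a\nabla_Af,\nabla_Af\ra\,d\sigma^s$. By Lemma \ref{lem:gradA}(1) and dominated convergence, $Q_A+q$ is continuous. Thus $Q_A$ is upper semicontinuous exactly when $q$ is lower semicontinuous. If $a\ge0$ $\sigma^s$-a.e., this holds by Lemma \ref{lem:gradA}(2) and the weak lower semicontinuity of the $L^2$ norm.

Conversely, let $q$ be lower semicontinuous, let $e\in\R^n$, and let $\Gamma$ be compact with $\hm(\Gamma)=0$. Choose $\chi_j\in\X$ equal to $1$ on $\Gamma$, with supports shrinking to $\Gamma$. Put $t_j=j(1+\|\chi_j\|)$ and
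\[
u_j=t_j^{-1}\chi_j\sin(t_j\ell_e),\qquad v_j=t_j^{-1}\chi_j\cos(t_j\ell_e).
\]
Up to uniform errors $O(1/j)$, their gradients are $\chi_j\cos(t_j\ell_e)\nabla\ell_e$ and $-\chi_j\sin(t_j\ell_e)\nabla\ell_e$. Hence $u_j,v_j\xrightarrow{\tau}0$, and
\[
0\le\lim_{j\to\infty}\big(q(u_j)+q(v_j)\big)=\int_\Gamma\la ae,e\ra\,d\sigma^s .
\]
Since $\sigma^s$ is inner regular and concentrated on a null set, $\la ae,e\ra\ge0$ $\sigma^s$-a.e. Finally let $e$ run through a countable dense set.
\end{proof}

\subsection{Valuations of degree $1$}

Linear functionals are valuations. So by Proposition \ref{prop:rigid}, a linear functional of Baire class one that vanishes on $C^\infty$ is zero.

The next result is closely related to the weak sequential completeness of the Lipschitz-free space over $\R^n$, which C\'uth, Doucha and Wojtaszczyk \cite{CDW} derived from a theorem of Bourgain, and to the description of that space by integrable vector fields \cite{CKK}. We deduce it from Lemma \ref{lem:baire}.

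\begin{proposition}\label{prop:linear}
If $\mu$ is a bounded linear functional on $\Lip$ of Baire class one, then $\mu(f)=\int\la w,\bn f\ra\,d\hm$ for some $w\in L^1(\Sp,\R^n)$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, every bounded linear functional $R$ on $C^\infty$ can be written as
\begin{equation}\label{eq:HB}
R(u)=\int\la\bn u,d\lambda\ra,\qquad|\lambda|(\Sp)=\|R\|,
\end{equation}
with an $\R^n$-valued measure $\lambda$. Let $\mathcal F$ be the space of those $R$ for which $R(u_j)\to0$ whenever $(u_j)_j$ is bounded and $\|u_j\|_\infty\to0$.

\medskip\noindent\textbf{Step 1.} We show that $\mu|_{C^\infty}\in\mathcal F$. Otherwise there are $c>0$ and smooth $u_j$ with $\|u_j\|\le1$, $\|u_j\|_\infty\to0$ and $\mu(u_j)\ge c$. Represent $\mu|_{C^\infty}$ by $\lambda$ as in \eqref{eq:HB}. By Lemma \ref{lem:mazur} we may assume that $\bn u_j$ converges $(|\lambda|+\hm)$-a.e.\ to a field $\xi$, and uniformly on a compact set $\Gamma$ with $|\lambda|(\Sp\setminus\Gamma)\le c/3$. Then $|\xi|\le1$ and $\int\la\xi,d\lambda\ra\ge c$. Since $\bn u_j\to0$ as distributions, $\xi=0$ $\hm$-a.e., and so $u_j\xrightarrow{\tau}0$.

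Apply Lemma \ref{lem:baire} with $\xi|_\Gamma$, $L=2$ and $\eps=c/3$, and choose $\chi\in\X\cap C_c^\infty(U)$ equal to $1$ on $\Gamma$. For large $j$ we have $\chi u_j\in W$, so $|\mu(\chi u_j)|\le c/3$ by linearity. On the other hand, \eqref{eq:product} gives $\mu(\chi u_j)\to\int\chi\la\xi,d\lambda\ra\ge2c/3$, a contradiction.

\medskip\noindent\textbf{Step 2.} Let $R\in\mathcal F$. If $\|u\|\le1$, then $\|u-J_tu\|\le2$ and $\|u-J_tu\|_\infty\le t$. Hence $\|R-R\circ J_t\|\to0$ as $t\to0$. By \eqref{eq:J} and \eqref{eq:HB}, $R\circ J_t$ is represented by a smooth average of rotated copies of $\lambda$. This average has a density with respect to $\hm$, of $L^1$ norm at most $\|R\|$. Also $R\circ J_t\in\mathcal F$.

Starting from $R_0=\mu|_{C^\infty}$, we can thus choose $t_j$ so that $R_{j+1}=R_j-R_j\circ J_{t_j}$ satisfies $\|R_{j+1}\|\le\|R_j\|/2$. The densities $w_j$ representing $R_j\circ J_{t_j}$ are summable in $L^1$, and $w=\sum_jw_j$ represents $\mu$ on $C^\infty$. The functional $f\mapsto\int\la w,\bn f\ra\,d\hm$ is continuous by dominated convergence, so it equals $\mu$ on $\Lip$ by Proposition \ref{prop:rigid}.
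\end{proof}

\subsection{Valuations of degree $2$}

We now treat the polarization of a valuation as a distribution, an idea due to Goodey and Weil \cite{GW}.

\begin{proposition}\label{prop:quad}
Let $B$ be a bounded, local, symmetric bilinear form on $C^\infty$ with $B(\ell_y,\cdot)=0$ for all $y$. Then $B=B_A$ on $C^\infty$ for a divergence-free tensor measure $A$.
\end{proposition}

\begin{proof}
The Schwartz kernel of $B$ is supported on the diagonal. By \cite[Theorems 5.2.1 and 5.2.3]{Hormander}, on a small chart $\Omega$ with coordinates $z$ there are finitely many distributions $T_\alpha$ such that
\[
B(u,v)=\sum_\alpha T_\alpha(v\,\partial^\alpha u)\qquad\text{for }u,v\in C_c^\infty(\Omega).
\]
By locality this holds for all $u\in C^\infty$. Extend $B$ complex bilinearly, and take $v=\psi e^{-it\la\zeta,z\ra}$ and $u=\theta e^{it\la\zeta,z\ra}$, where $|\zeta|=1$, $\psi\in C_c^\infty(\Omega)$, and $\theta\in\X\cap C_c^\infty(\Omega)$ equals $1$ near $\supp\psi$. As $t\to\infty$,
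\[
\Big|\sum_\alpha(it\zeta)^\alpha T_\alpha(\psi)\Big|\le Ct^2\|\psi\|_\infty+O(t),
\]
with $C$ independent of $\psi$. So $T_\alpha=0$ for $|\alpha|>2$, and $T_\alpha$ is a measure for $|\alpha|=2$.

The derivatives $\partial^\alpha u$ with $|\alpha|\le1$ are combinations, with smooth coefficients, of the components of $\bn u$. Those with $|\alpha|=2$ involve in addition the components of $\nabla^2u+u\,\Id$. Therefore
\[
B(u,v)=\int v\,\la\nabla^2u+u\,\Id,dA\ra+T(v\bn u),
\]
with a tensor measure $A$ and an $\R^n$-valued distribution $T$ on $\Omega$. Taking $u=\ell_y$ gives $T(vy)=0$ for all $v$ and $y$, so $T=0$. As noted after \eqref{eq:BA}, the remaining formula determines $A$. The local measures thus fit together, and the formula holds for all $u,v\in C^\infty$.

The symmetry of $B$ says that $\int\la v\nabla^2u-u\nabla^2v,dA\ra=0$. For $v=1$ we get $\int\la\nabla^2u,dA\ra=0$ for all $u$. Apply this to the product $uv$ and add the two identities:
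\[
0=\int\la v\nabla^2u+\nabla u\otimes\nabla v,dA\ra=\int\la\nabla(v\nabla u),dA\ra .
\]
Every smooth tangent field $Y=(Y_1,\dots,Y_n)$ equals $\sum_iY_i\nabla x_i$. So $A$ is divergence-free, and $B=B_A$ by \eqref{eq:BA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:class}]
Since $\bn\ell_y=y$, the linear term in \eqref{eq:class} is dually translation invariant exactly when $w$ has integral zero. It is always continuous. Proposition \ref{prop:QA}, applied to $A$ and $-A$, therefore gives the sufficiency of \eqref{eq:class} and assertions (1) and (2). The measure $A$ is unique because $Q_A$ is the $2$-homogeneous part of $\mu$.

Conversely, let $\mu$ be a dually translation invariant valuation of Baire class one, and write $\mu=\mu_0+\mu_1+\mu_2$ as in Theorem \ref{main:dec}. Then $\mu_0$ is constant, and Proposition \ref{prop:linear} applies to $\mu_1$. The bilinear form $B(u,v)=\frac12\Delta_u\Delta_v\mu(0)$ of $\mu_2$ satisfies the hypotheses of Proposition \ref{prop:quad}. So $B-B_A$ vanishes on $C^\infty\times C^\infty$ for some $A$. By polarization, $B-B_A$ is of Baire class one in each variable. Proposition \ref{prop:rigid}, applied in one variable and then in the other, gives $B=B_A$ on $\Lip\times\Lip$.
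\end{proof}

A rotation invariant tensor measure is absolutely continuous. Hence the classification of rotation invariant valuations in \cite{CPTV1} remains true in Baire class one.

For a second application, let $\GL(n,\R)$ act by $(g\cdot f)(x)=|g^Tx|f(g^Tx/|g^Tx|)$ on functions and by $(g\cdot\mu)(f)=\mu(g^{-1}\cdot f)$ on valuations. The following was left open in \cite[Remark 4.3]{CKP}.

\begin{corollary}\label{cor:GL}
The action of $\GL(n,\R)$ on the continuous, dually translation invariant valuations is continuous for the norm $\sup_{\|f\|\le1}|\mu(f)|$.
\end{corollary}

\begin{proof}
By Theorem \ref{main:class}, $A=b\,\hm$ with $b\in L^1$. With $\varphi=(\tr b)xx^T-b$ we have
\[
\mu(f)=c+\int\big(\la w,\bn f\ra+\la\varphi\bn f,\bn f\ra\big)\,d\hm,
\]
and the norm of any functional of this form is at most $|c|+\|w\|_{L^1}+\|\varphi\|_{L^1}$. Since $\bn(g\cdot f)(x)=g\bn f(g^Tx/|g^Tx|)$, a change of variables puts $g\cdot\mu$ in the same form. Its coefficients arise from $(w,\varphi)$ by composition with a diffeomorphism and a pointwise linear map, both smooth in $(g,x)$. They are thus continuous in $g$ as elements of $L^1$, by the density of continuous fields. So each orbit map is continuous. By the homogeneous decomposition the operator norms are locally bounded in $g$, and joint continuity follows.
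\end{proof}

\section{Valuations of higher Baire class}

\subsection{Failure of the decomposition}

\begin{proof}[Proof of Theorem \ref{main:counter}]
Let $\gamma:[0,1]\to\Sp$ be a unit speed arc of a great circle. Let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set and $\kappa$ its natural probability measure. For $s\in\mathcal C$, let $I_j(s)$ be the interval of level $j$, of length $3^{-j}$, that contains $s$. Let $D_jf(s)$ be the difference quotient of $f\circ\gamma$ between the endpoints of $I_j(s)$. Define
\[
\omega_f(s)=\limsup_{j\to\infty}|D_{j+1}f(s)-D_jf(s)|,\qquad\mu(f)=\int_{\mathcal C}\omega_f^k\,d\kappa .
\]
For each $s$, the map $f\mapsto\omega_f(s)$ is a seminorm that is bounded by $2\|f\|$ and vanishes on smooth functions. So $\mu$ is $k$-homogeneous, norm continuous and dually translation invariant. It is of Baire class two because
\[
\mu(f)=\lim_{i\to\infty}\lim_{m\to\infty}\int_{\mathcal C}\max_{i\le j\le m}|D_{j+1}f-D_jf|^k\,d\kappa,
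\]
and each of these integrals is a continuous function of finitely many values of $f$.

We claim that $\omega_f=0$ $\kappa$-a.e.\ on $Z=\{s\in\mathcal C:f(\gamma(s))=0\}$. By martingale convergence, $\kappa(Z\cap I_j(s))/\kappa(I_j(s))\to1$ for a.e.\ $s\in Z$. Fix such an $s$ and $r\in\N$. For large $j$, the set $Z$ meets all $2^r$ intervals of level $j+r$ in $I_j(s)$, including the two outermost ones. Then $|D_jf(s)|\le2\cdot3^{-r}\|f\|$, and the claim follows.

Consequently $\omega_f=\omega_h$ $\kappa$-a.e.\ on $\{f\circ\gamma=h\circ\gamma\}$. So almost everywhere the pair $(\omega_{f\vee h},\omega_{f\wedge h})$ is a permutation of $(\omega_f,\omega_h)$, and $\mu$ is a valuation.

Finally, choose $f\in\Lip$ such that $(f\circ\gamma)'=3$ on the middle thirds of the intervals of even level, and $(f\circ\gamma)'=-2$ on the middle thirds of those of odd level. Such an $f$ exists because Lipschitz functions on the arc extend to the sphere. By self-similarity, $D_jf$ is a constant $m_0$ for even $j$ and a constant $m_1$ for odd $j$. They satisfy $3m_0=3+2m_1$ and $3m_1=-2+2m_0$. Thus $m_0=1$, $m_1=0$ and $\mu(f)=1$.
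\end{proof}

\subsection{Restrictions to convex bodies}

\begin{proof}[Proof of Theorem \ref{main:borel}]
Write $\phi=\phi_0+\dots+\phi_k$ with $\phi_j\in\Val_j(\R^n)$, and suppose that $k\ge3$ and $\phi_k\ne0$. Let $B_j$ be the form on $\mathcal D$ associated with $\phi_j$ by Theorem \ref{thm:McM}, and put $B=B_k$.

\medskip\noindent\textbf{Step 1.} The function $p\mapsto\mu(p)-\sum_jB_j(p,\dots,p)$ vanishes on support functions. For polytopes $P$ and $P'$, its value at $h_P+th_{P'}$ is a polynomial in $t\in\mathbb Z$ by Lemma \ref{lem:nil}. It vanishes for $t\ge0$, hence for $t=-1$. So the function vanishes on $\PL$, and
\begin{equation}\label{eq:top}
k!\,B(p_1,\dots,p_k)=\Delta_{p_1}\cdots\Delta_{p_k}\mu(0)\qquad\text{for }p_1,\dots,p_k\in\PL .
\end{equation}
Pass to a subsequence along which the polytopes $Z_N$ of Lemma \ref{lem:PL} converge. For smooth $u$, that lemma writes $\Pi_Nu$ as a difference of support functions of two convergent sequences of bodies. Hence
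\begin{equation}\label{eq:limit}
B(\Pi_Nu_1,\dots,\Pi_Nu_k)\to B(u_1,\dots,u_k)\qquad\text{for }u_1,\dots,u_k\in C^\infty .
\end{equation}
By \eqref{eq:top} and \eqref{eq:limit}, $B$ is local on $C^\infty$ and vanishes when one argument is linear.

\medskip\noindent\textbf{Step 2.} Let $F$ be the set of $x\in\Sp$ such that, for every open $U\ni x$, the form $B$ is unbounded on the elements of $\PL$ supported in $U$. We claim that $F$ is finite. Otherwise there are disjoint open sets $U_1,U_2,\dots$ that all meet $F$. By \eqref{eq:top} we then find $p_i\in\PL$ supported in $U_i$ with $\|p_i\|\le2^{-i}$ and $|\mu(p_i)-\mu(0)|\ge i$.

The function $G(\eta)=\mu(\sum_i\eta_ip_i)$ is Borel measurable on $\{0,1\}^\N$. So for some $C$ the set $\{|G|\le C\}$ has Haar measure greater than $1/2$. For each $i$, this set must contain two points that differ exactly in the $i$th coordinate. By Lemma \ref{lem:local}, the values of $G$ at these points differ by $\pm(\mu(p_i)-\mu(0))$. Thus $i\le2C$ for all $i$, which is absurd.

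\medskip\noindent\textbf{Step 3.} By \eqref{eq:limit} and Lemma \ref{lem:PL}, each point outside $F$ has a neighborhood $U$ such that $B$ is bounded on $C_c^\infty(U)$. Lemma \ref{lem:scale} with $d=0$ and a partition of unity show that $B(u_1,\dots,u_k)=0$ for smooth functions with $\supp u_k\cap F=\emptyset$.

Let $P$ be a polytope in which every direction $x\in F$ exposes a vertex. Such polytopes are dense in $\K(\R^n)$. For small $t$, $h=J_th_P$ is a smooth support function that is linear near each $x\in F$. For $x\in F$, choose $\chi_x\in\X$ equal to $1$ near $x$, such that the supports are disjoint and $h$ is linear near each of them. Then
\[
B(h,\dots,h)=\sum_{x\in F}B(h,\dots,h,\chi_xh).
\]
In each summand, locality lets us replace the first argument by a linear function, so the sum is zero. Thus $\phi_k$ vanishes on a dense set of bodies, contradicting $\phi_k\neq0$.
\end{proof}

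\end{document}
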